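\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\pc}{\phi_{\rm cl}}
\begin{document}

\begin{center}
{\large\bf Gravitational Rainbow from Photon Phase Shifts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent The energy-dependent deflection of photons in quadratic gravity is obtained from their phase shifts. At tree level it is found exactly, and violet light is proved to bend more than red light. For a wide class of static spherical metrics the leading dispersive term is then derived to all orders in the field, with an explicit error bound. For a point-like Sun the visible spectrum is spread over at most about $10^{-32}$ arcsec, the maximum occurring near $|\beta|=10^{85}$. These results replace the rainbow inferred from the tree-level cross-section and remove the limits on $\beta$ based on it.

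\section{INTRODUCTION}

In geometrical optics a metric bends light of all colours alike. Dispersion can arise from nonminimal couplings of the photon, as shown by Lafrance and Myers \cite{LM}. Accioly and Blas \cite{AB} argued that in quadratic gravity it arises even with minimal coupling. They equated the tree-level cross-section to the classical one and solved for the angle. They found that red light bends more than violet, with a spread at the Sun that peaks when the coefficient of $R_{\mu\nu}^2$ is $|\beta|=10^{64}$, and concluded that $|\beta|\le10^{60}$. The limit was later revised to $10^{61}$ \cite{AHGH}, and the method was carried over to other theories \cite{AGS,XY}.

That matching combines a formula valid for small phase shifts with one valid for large phase shifts. Accioly, Giacchini and Shapiro \cite{AGS} have explained why it cannot usually be applied at astronomical scales. The geodesic \cite{AHGH} and leading eikonal \cite{Men} treatments do apply there, but they contain no dispersion. Corrections to geometrical optics are known as formal expansions \cite{Har}. They have recently been evaluated for the phase of scalar waves \cite{BP} and of waves with spin in Ricci-flat backgrounds \cite{Alm}. To our knowledge the actual rainbow of quadratic gravity has been neither computed nor bounded.

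Here we do both. We find the tree-level deflection at every energy and angular momentum, Eq.~(\ref{tree}). The Sun lies far outside the tree-level regime, so we also derive a formula valid to all orders in the field, with an explicit remainder, Eq.~(\ref{main}). The qualitative claim of \cite{AB} survives: at order $G$ quadratic gravity is dispersive and Einstein's gravity is not. The size of the rainbow, the order of its colours and the position of its maximum all change.

Throughout, $\hbar=c=1$ and the signature is $(+---)$. The Maxwell field is minimally coupled to a fixed background. Loops, plasma and absorption are not included.

\section{THE LINEARIZED FIELD AS AN OPTICAL MEDIUM}

Consider the Lagrangian $\sqrt{-g}\,[2R/\kappa^2+\frac{\alpha}{2}R^2+\frac{\beta}{2}R_{\mu\nu}^2-{\cal L}_M]$, with $\kappa^2=32\pi G$. We take the squared masses $m_0^2=2/[\kappa^2(3\alpha+\beta)]$ and $m^2=-4/(\kappa^2\beta)$ to be positive. The linearized field of a point mass $M$ is \cite{Ste,Tey}
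\begin{align*}
g_{00}&=1-\frac{2GM}{r}\Big[1+\frac13e^{-m_0r}-\frac43e^{-mr}\Big],\\
g_{11}=g_{22}=g_{33}&=-1-\frac{2GM}{r}\Big[1-\frac13e^{-m_0r}-\frac23e^{-mr}\Big].
\end{align*}
Maxwell's equations in a static isotropic metric are those of a medium whose permittivity and permeability both equal $n=(-g_{11}/g_{00})^{1/2}$ \cite{Ple}. At order $G$ the scalar mass cancels from $n$. For a bounded, non-negative spherical density confined to $r\le a$, superposition gives
\begin{equation}\label{index}
n=1+\frac{2GM}{r}\big(1-Fe^{-mr}\big)\quad(r\ge a),\qquad 1\le F\le\frac{\sinh ma}{ma},
\end{equation}
where $F$ is the mass average of $\sinh(mr)/(mr)$. Comparison with the Newtonian potential gives $0\le n-1\le2GM/r$ everywhere. For a point mass $F=1$, and $a$ may be chosen freely. This index is the background we use for quadratic gravity.

Put $\rho=nr$ and $x=\int_0^rn\,dr$. The multipoles of both parities obey the same equation, so helicity is conserved \cite{Mas}. The equation is
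\begin{equation}\label{radial}
\frac{d^2\psi}{dx^2}+Q\psi=0,\qquad Q=E^2-\frac{L^2}{\rho^2},\qquad L^2=j(j+1),
\end{equation}
where $E$ is the photon energy. We normalize the regular solution so that $\psi\to\sin(Ex+\eta)$. The phase shift is $\delta_j=\eta+j\pi/2$, up to a constant independent of $j$.

The deflection is encoded in the variation of $\delta_j$ with $j$ \cite{FW}. The direction operator $\hat{\bf p}$ changes $j$ by at most one unit, and the scattering matrix is $S=e^{2i\delta_j}$. Hence the part of $\hat{\bf p}$ diagonal in $j$ is conserved, while
\begin{equation}\label{chi}
\langle j|S^\dagger\hat{\bf p}S|j-1\rangle=e^{i\chi_j}\langle j|\hat{\bf p}|j-1\rangle,\qquad \chi_j=2(\delta_{j-1}-\delta_j),\quad j\ge2 .
\end{equation}
Thus scattering rotates $\hat{\bf p}$ about ${\bf J}$ by the angle $\chi_j$. For example, take a beam built from states with $J_z=j$, phased so that $\langle\hat p_x+i\hat p_y\rangle=\sum_jP_j$ with $P_j\ge0$. After scattering this mean value is exactly $\sum_jP_je^{i\chi_j}$.

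A photon with impact parameter $b$ has orbital angular momentum $Eb$ perpendicular to its unit helicity. Therefore $J^2=E^2b^2+1$, and $\hat{\bf p}$ lies on a circle of radius $(1-J^{-2})^{1/2}$ about ${\bf J}$. The transition (\ref{chi}) corresponds to $J=j$, since its Clebsch--Gordan coefficient is exactly $(1-j^{-2})^{1/2}$ times the spinless one. We accordingly define the impact parameter $b$ and the deflection $\phi$ by
\begin{equation}\label{def}
Eb=\sqrt{j^2-1},\qquad \sin\frac{\phi}{2}=\frac{\sin(\chi_j/2)}{\sqrt{1+\eps}},\qquad \eps\equiv\frac1{E^2b^2}.
\end{equation}
All comparisons of colours are made at equal $b$ in this sense. Another labelling of the partial waves could change the coefficient of $\eps$ found below. We shall see that none can remove the dispersion.

\section{ENERGY-DEPENDENT DEFLECTION AT TREE LEVEL}

Let the source be a point mass. Let $\theta$ be the scattering angle, $s=\sin^2(\theta/2)$ and $\mu=m^2/4E^2$. The Born amplitude of the medium is $(E^2/2\pi)\cos^2(\theta/2)$ times the Fourier transform of $n-1$, that is,
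\[
{\cal A}=GM(1-s)\Big[\frac1s-\frac1{s+\mu}\Big].
\]
Its square is the cross-section of \cite{AB}. We project it on the helicity functions $d^{\,j}_{11}=(1-s)P^{(0,2)}_{j-1}(1-2s)$ \cite{JW}, so that $\delta_j=E\int_0^1{\cal A}\,d^{\,j}_{11}\,ds$. The Coulomb divergence is independent of $j$ and cancels in $\chi_j$.

A contiguity relation and Rodrigues' formula for the Jacobi polynomials \cite{AS} give
\begin{align*}
(1-s)^2\big[P^{(0,2)}_{j-2}-P^{(0,2)}_{j-1}\big]&=\frac{2j}{j-1}\,s(1-s)^2P^{(1,2)}_{j-2}\\
&=\frac{2j}{(j-1)!}\,\frac{d^{\,j-2}}{ds^{j-2}}\big[s^{j-1}(1-s)^j\big].
\end{align*}
We integrate by parts $j-2$ times. The boundary terms vanish, and
\[
\chi_j=4GME\,\frac{j}{j-1}\int_0^1(1-s)^j\Big[1-\Big(\frac{s}{s+\mu}\Big)^{j-1}\Big]ds .
\]
With $\phi_E=4GM/b$, the deflection at order $G$ is therefore exactly
\begin{equation}\label{tree}
\boxed{\ \phi=\phi_E\,(1-Y),\qquad Y=(j+1)\int_0^1(1-s)^j\Big(\frac{s}{s+\mu}\Big)^{j-1}ds .\ }
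\end{equation}
Clearly $0<\phi<\phi_E$. Einstein's theory ($\mu=\infty$) gives $\phi=4GM/b$ at every energy, down to $j=2$.

For finite $m$ the dispersion is not a matter of labelling. If some labelling removed it, the functions $\chi_j(E)$ would differ only by rescalings of $\chi_j$ and $E$. But as $E\to0$ we have $\chi_j\propto E(1-C_jE^{2j-2}+\dots)$ with $C_j>0$, and rescalings cannot change the exponent.

To find the order of the colours, note that
\begin{multline*}
\big[\mu(1+\mu)\pa_\mu^2-\mu\pa_\mu-(j^2-1)\big]\frac{(1-s)^js^{j-1}}{(s+\mu)^{j-1}}\\
=(j-1)\,\pa_s\frac{s^j(1-s)^{j+1}}{(s+\mu)^j}.
\end{multline*}
The right-hand side integrates to zero. Put $\xi=mb$ and $y=\xi^2/4$, so that $\mu=\eps y$, and write $Y=Y_\eps(y)$. Then
\begin{equation}\label{ode}
{\cal O}_\eps Y_\eps=0,\qquad {\cal O}_\eps=y\pa_y^2-1+\eps N,\qquad N=y^2\pa_y^2-y\pa_y ,
\end{equation}
with $Y_\eps(0)=1$ and $Y_\eps(\infty)=0$. For $\eps=0$ the solution is
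\[
Y_0=\int_0^\infty e^{-t-y/t}\,dt=\xi K_1(\xi),
\]
which reproduces the geodesic deflection of \cite{AHGH}.

The integral representations show that $\pa_yY_\eps<0$ and $\pa_y^2Y_\eps>0$, so $NY_\eps>0$. For $\eps_2>\eps_1\ge0$ the difference $X=Y_{\eps_2}-Y_{\eps_1}$ vanishes at $y=0$ and $y=\infty$, and it obeys
\[
{\cal O}_{\eps_2}X=-(\eps_2-\eps_1)NY_{\eps_1}<0 .
\]
At a non-positive interior minimum we would have ${\cal O}_{\eps_2}X\ge0$. Hence $X>0$ for all $y>0$. At the maximum of $X$ we have ${\cal O}_{\eps_2}X\le-X$, whence $X\le(\eps_2-\eps_1)\sup NY_{\eps_1}$. Moreover $NY_0\le\sup_{z>0}(z^2+z)e^{-z}<1$.

We conclude that \emph{for every $m$ and $b$ the tree-level deflection increases strictly with the photon energy, and}
\begin{equation}\label{treebound}
0<\phi_E\big[1-\xi K_1(\xi)\big]-\phi<\frac{\phi_E}{E^2b^2}.
\end{equation}

The leading term follows in the same way. Since $y\pa_y^2Y_0=Y_0$, the function
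\begin{equation}\label{H}
H=\frac56\,yY_0-\frac13\,y^2\pa_yY_0=\frac{\xi^3}{24}\big[5K_1(\xi)+\xi K_0(\xi)\big]
\end{equation}
satisfies ${\cal O}_0H=-NY_0$. Thus ${\cal O}_\eps(Y_\eps-Y_0-\eps H)=-\eps^2NH$. The extremum argument gives $|Y_\eps-Y_0-\eps H|\le\eps^2\sup|NH|$, and this supremum is finite. Uniformly in $m$, therefore,
\begin{equation}\label{treeH}
\phi=\phi_E\big[1-\xi K_1(\xi)-\eps H(\xi)+O(\eps^2)\big].
\end{equation}

\section{ENERGY-DEPENDENT DEFLECTION TO ALL ORDERS}

For visible light at the Sun $GME\sim10^{10}$, so the Born approximation cannot be assumed. We now return to (\ref{radial}) and make no expansion in $G$. In this section $n(r)$ is any positive index that is $C^1$ on $[0,\infty)$ and tends to 1. Primes denote $d/dx$. Define $w=\rho'$ and $v=1/w-1$, so that $v=0$ in flat space. We assume that, for some $0<d\le2/3$:

\begin{itemize}
\item[(i)] there is a point where $\rho=(1-d)b$, with $\rho\le(1-d)b$ inside it and $\rho$ increasing outside it;
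\item[(ii)] on the outer branch, $v(\rho)$ is analytic with $|v|\le1/10$ in the union $\Sigma$ of the discs $|\rho-t|<d\,t$, $t\ge b$;
\item[(iii)] $Eb\ge10^4/d^2$.
\end{itemize}
Nothing more is required of the interior of the source. With $h(u)=(1-u^2)^{-1/2}$, put
\begin{equation}\label{cl}
\pc(b)=2\int_0^1h\,v\,du,\qquad V(b)=\int_0^1\frac{h\,v^2}{1+v}\,du,\qquad v=v(b/u).
\end{equation}
The first of these is the exact geodesic deflection.

Treat $L$ as a continuous variable between $L_\pm=(j^2\pm j)^{1/2}$, and set $L_0=Eb$ and $c=L/E$. By (iii), $|c/b-1|\le10^{-4}d^2$. Equation (\ref{radial}) implies $(\psi\,\pa_L\psi'-\psi'\pa_L\psi)'=2L\psi^2/\rho^2$. Integrating, we obtain
\begin{equation}\label{Theta}
\Theta\equiv-\frac{\pa\eta}{\pa L}=2c\int_0^\infty\frac{\psi^2}{\rho^2}\,dx,\qquad \chi_j=2\int_{L_-}^{L_+}\Theta\,dL-\pi .
\end{equation}
We evaluate $\Theta$ by means of the hypervirial identity \cite{Hir}, which holds for any smooth $A(x)$:
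\begin{equation}\label{hyper}
\begin{gathered}
B'=(A'''+4QA'+2Q'A)\,\psi^2,\\
B\equiv2A(\psi'^2+Q\psi^2)-2A'\psi\psi'+A''\psi^2 .
\end{gathered}
\end{equation}
Because the weight $\psi^2/\rho^2$ is positive, errors can be bounded without approximating $\psi$ at the turning point.

On the outer branch put $u=c/\rho$ and $D=u\pa_u$. Then $Q=E^2(1-u^2)$ and $d/dx=-(wu/c)D$. Given a function $f(u)$, define
\begin{equation}\label{gamma}
\gamma(u)=h(u)\int_u^1\frac{hf}{w}\,dt=\frac{2}{\sqrt{1+u}}\int_0^1\frac{f(t)}{w(t)\sqrt{1+t}}\bigg|_{t=1-z^2(1-u)}dz .
\end{equation}
The second form shows that $\gamma$ is analytic across $u=1$ when $f$ is. It solves $(1-u^2)\pa_u\gamma-u\gamma=-f/w$. For $A=\gamma/(4E^2c)$ it follows that
\begin{equation}\label{K}
\begin{gathered}
A'''+4QA'+2Q'A=\frac1{\rho^2}\Big[f-\frac{{\cal K}f}{4L^2}\Big],\\
{\cal K}f\equiv w\,\pa_u(wuD)^2\gamma=wu\,(D+2)\,w\,(D+1)\,wD\gamma .
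\end{gathered}
\end{equation}

We need a bound on the operator ${\cal K}$. Let $U=1+d/2$. For $0\le\tau\le d/2$ let $\|\cdot\|_\tau$ be the supremum over the union of the discs $|u-u_0|\le\tau u_0$, $0<u_0\le U$. This region is convex, contains $u=1$ and lies in the right half-plane. Its image under $u\mapsto c/u$ lies in $\Sigma$, because
\[
1-d<(c/b)(1+d/2)^{-2},\qquad (c/b)(1-d/2)^{-1}<1+d .
\]
In it $|u|\le16/9$ and $|w|\le10/9$, and (\ref{gamma}) gives $\|\gamma\|_\tau\le2.2\|f\|_\tau$. By Cauchy's estimate, applying $D$ costs a factor of at most $16/d$ if $\tau$ is lowered by $d/12$. Three such steps give
\begin{equation}\label{Kbound}
\|{\cal K}f\|_{\tau-d/4}\le\Big(\frac{10}9\Big)^3\,\frac{16}9\,\frac{18\cdot17\cdot16}{d^3}\,2.2\,\|f\|_\tau\le\frac{3\times10^4}{d^3}\|f\|_\tau .
\end{equation}

Now choose $f=1+{\cal K}1/4L^2$, for which $\|f\|_{d/4}<1.001$. Integrate (\ref{hyper}) from the point $x_1$ of the outer branch where $u=U$. Since $2cB(\infty)=\gamma(0)$, we get
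\begin{equation}\label{id}
\gamma(0)-2cB(x_1)=2c\int_{x_1}^\infty\Big[1-\frac{{\cal K}^21}{16L^4}\Big]\frac{\psi^2}{\rho^2}\,dx .
\end{equation}

The boundary term and the region $x<x_1$ are suppressed by the centrifugal barrier. Since $Q<0$ on $(0,x_1]$, we may take $\psi,\psi'>0$ there. Let $Z=(\psi+\psi'/E)^2$ at $x_1$. The stretch $1+d/4\le u\le U$ has $x$-length greater than $cd/10$. On it $\rho\le c$ and $-Q\ge q^2\equiv E^2d/2$. Hence $\psi(x_1+t)\ge\sqrt Z\sinh qt\ge\sqrt Z\,(qt)^3/6$ there, and (\ref{Theta}) and (iii) yield
\[
\Theta\ge\frac{2Zq^6}{252\,c}\Big(\frac{cd}{10}\Big)^7,\qquad\mbox{so}\qquad Z\le\frac{1.1\times10^{10}\,\Theta}{L^6d^{10}}\le\frac{120\,\Theta}{L^4d^6}.
\]
For $x<x_1$, assumption (i) gives $(\psi\psi')'\ge-Q\psi^2\ge\frac12L^2d\,\psi^2/\rho^2$. This region therefore contributes at most $Z/(Ld)\le Z$ to $\Theta$. Finally,
\[
2cB=\gamma\Big[\frac{\psi'^2}{E^2}+(1-u^2)\psi^2\Big]-\frac{\gamma'\psi\psi'}{E^2}+\frac{\gamma''\psi^2}{2E^2}.
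\]
Each $E^{-1}d/dx$ acting on $\gamma$ costs at most $32/(Ld)<10^{-2}$, so $|2cB(x_1)|\le3Z$.

Inserting these estimates and (\ref{Kbound}) in (\ref{id}), we find $|\Theta-\gamma(0)|\le6\times10^7\,\Theta/(L^4d^6)$. As $\gamma(0)<1.74$, it follows that $\Theta<1.8$ and
\begin{equation}\label{Theta2}
\Big|\,\Theta-\int_0^1\frac hw\,du-\frac1{4L^2}\int_0^1\frac{h\,{\cal K}1}{w}\,du\,\Big|\le1.1\times10^8\,\frac{\eps^2}{d^6}.
\end{equation}

The last integral can be done explicitly. As in Dunham's form of the WKB series \cite{Dun}, write it as half the integral along a loop that leaves $u=0$, encircles $u=1$ and returns. Let a dot denote $wu^2\pa_u$, and let $d\sigma=du/(wu^2)$. For $f=1$ we have $\gamma=h\vartheta$ with $\dot\vartheta=-u^2h$. We may integrate by parts freely, since every boundary term is a positive power of $u$ times a bounded function. Thus
\begin{align*}
\oint\frac{h\,{\cal K}1}{w}\,du&=\oint h\,\dddot\gamma\,d\sigma=\oint\dot\vartheta\,\big(h\ddot h-\tfrac12\dot h^2\big)\,d\sigma\\
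&=\oint wu^2\big[\pa_u(u^2h^2)\,\pa_uh+\tfrac12u^2h(\pa_uh)^2\big]du\\
&=\oint w\,\big(2u^4+\tfrac12u^6\big)h^7\,du .
\end{align*}
From $Dh=h^3-h$ one checks that $(2u^4+\frac12u^6)h^7=\frac16D^2(D-2)h$. The adjoint of $D$ is $-(D+1)$, and on functions of $L/(Eu)$ the operator $D$ acts as $-L\pa_L$. Within the error (\ref{Theta2}), therefore,
\begin{equation}\label{Theta3}
\Theta=I-\frac{(D+1)^2(D+3)W}{24L^2},\qquad I=\int_0^1\frac hw\,du,\quad W=\int_0^1hw\,du .
\end{equation}

It remains to integrate over $L$. By (ii), $I$ and $W$ are analytic and bounded by 2 in $|L-L_0|<dL_0$. By Cauchy's estimate the second term of (\ref{Theta3}) is bounded by $300\eps/d^3$ on the disc of half that radius. The moments $\int_{L_-}^{L_+}(L/L_0-1)^kdL$ for $k=0,1,2,3$ are
\[
1+\frac\eps8,\qquad\frac{3\eps}8,\qquad\frac{\eps}{12},\qquad0,
\]
each with an error below $\eps^2$. For $k\ge4$ they are at most $L_0^{-k}$ in modulus. Taylor expansion about $L_0$ then gives
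\[
\chi_j=2I-\pi+\frac{\eps}{12}\big[(D^2-8D+3)I-(D+1)^2(D+3)W\big]_{L=L_0}.
\]
The expansion adds less than $10^4\eps^2/d^6$ to the error, which stays below $3\times10^8\eps^2/d^6$.

At $L=L_0$ we have $I=\frac12(\pi+\pc)$ and $W=\frac12(\pi-\pc)+V$. Also, (\ref{def}) gives $\phi=\chi_j-\eps\tan(\pc/2)$, again to within $10^4\eps^2/d^6$. Collecting terms, we arrive at our main result. \emph{Under assumptions (i)--(iii),}
\begin{equation}\label{main}
\boxed{\ \Big|\,\phi-\pc(b)-\frac{\Phi(b)}{E^2b^2}\,\Big|\le\frac{10^9}{d^6\,(Eb)^4},\ }
\end{equation}
\emph{where, with $D=-b\,\pa_b$,}
\begin{equation}\label{Phi}
\Phi=\frac{(D^2-1)(D+6)}{24}\,\pc-\frac{(D+1)^2(D+3)}{12}\,V+\frac{\pc}2-\tan\frac{\pc}2 .
\end{equation}
There is no restriction on $GME$. The constant $10^9$ is not meant to be sharp.

Only the first term of (\ref{Phi}) is linear in the field. It vanishes identically only if $\pc$ is a combination of $b^{-1}$, $b$ and $b^6$. Thus \emph{at linear order, the $1/b$ law is the only decaying deflection law without a rainbow}.

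For a Schwarzschild exterior with areal radius $r_s$ we have $\rho=r_s(1-2GM/r_s)^{-1/2}$ and $w=(1-3GM/r_s)\rho/r_s$. With $t=GM/\rho$ this gives $v=2t+\frac{15}2t^2+32t^3+\dots$ and $v^2/(1+v)=4t^2+22t^3+\dots$. The terms of order $G^2$ in (\ref{Phi}) cancel, and $\Phi=8(GM/b)^3+O(G^4)$. In Einstein's theory the $E^{-2}$ term thus begins only at third order in $G$.

\section{GRAVITATIONAL RAINBOW}

Let us apply (\ref{main}) to the index (\ref{index}). Suppose that $g\equiv GM/a\le10^{-3}$ and $(1-d)b\ge a+4GM$. Then (i) holds, because $\rho\le r+2GM$ everywhere and $\rho$ increases for $r\ge a$.

For ${\rm Re}\,r\ge a$ we have $|Fe^{-mr}|\le1$ and $|mFe^{-mr}|\le1/(2a)$, whatever the value of $m$. If ${\rm Re}\,\rho\ge a+4GM$, the map $r\mapsto\rho-2GM(1-Fe^{-mr})$ is therefore a contraction of that half-plane. Its fixed point $r(\rho)$ is analytic and satisfies $|r-\rho|\le4GM$. Furthermore,
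\[
v=\frac{v_1(r)}{1+2GMmFe^{-mr}},\qquad v_1(r)=\frac{2GM}{r}\big[1-F(1+mr)e^{-mr}\big].
\]
Since $|v_1|\le5g$, we have $|v|\le5.01g$, which proves (ii). For ${\rm Re}\,\rho\ge(1-3d/4)b$, Cauchy's estimate gives $|\pa_rv_1|\le20g/(bd)$ between $r$ and $\rho$. There, consequently,
\begin{equation}\label{v2}
|v(\rho)-v_1(\rho)|\le80g^2\,\frac{1-d}{d}+5.01g^2\le\frac{80g^2}{d}.
\end{equation}

The operators in (\ref{Phi}) are
\begin{align*}
(D^2-1)(D+6)&=-b^3\pa_b^3+3b^2\pa_b^2+6b\pa_b-6,\\
(D+1)^2(D+3)&=-b^3\pa_b^3+2b^2\pa_b^2-3b\pa_b+3 .
\end{align*}
Applied to a function bounded by 1 on the disc of radius $bd$ about $b$, they give at most $15/d^3$ and $11/d^3$. For radius $3bd/4$ the first gives at most $27/d^3$. Hence the first term of (\ref{Phi}) is below $9.9g/d^3$, and the remaining terms together are below $37g^2/d^3$. By (\ref{v2}), replacing $v$ by $v_1$ changes the first term by less than $283g^2/d^4$.

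This replacement turns $\pc$ into $\phi_E(1-FY_0)$. Put $p=-y\pa_y$, so that $D(Y_0/b)=b^{-1}(2p+1)Y_0$ and $p(p+1)Y_0=yY_0$. Then
\[
\frac{(D^2-1)(D+6)}{24}\,\frac{Y_0}{b}=\frac{(2p+7)\,p(p+1)Y_0}{6b}=\frac{H}{b}.
\]
We obtain, \emph{for all $m$ and all the density profiles of Sec.~2},
\begin{equation}\label{quad}
|\Phi|\le\frac{10g}{d^3},\qquad \big|\Phi+\phi_E\,F\,H(mb)\big|\le\frac{320g^2}{d^4}.
\end{equation}
The function $H$ of (\ref{treeH}) has reappeared by an independent route, which checks both calculations. It also shows that the tree-level rainbow persists when $GME\gg1$.

Take now the solar values $R=6.96\times10^8$~m and $GM/R=2.12\times10^{-6}$. Let $\Delta\phi=\phi_{\rm red}-\phi_{\rm violet}$ for the wavelengths 7000 and 4000~\AA. At $b=R$ we have $\eps_{\rm red}-\eps_{\rm violet}=1.73\times10^{-32}$.

Consider first the model of \cite{AB}, a point mass with $b=R$. Choose $d=2/3$ and $a=R/3-4GM$. The remainder in (\ref{main}) is then below $10^{-52}$, and (\ref{quad}) gives
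\begin{equation}\label{sun}
\Delta\phi=-3.0\times10^{-32}\,\big[H(mR)+e\big]\ \mbox{arcsec},\qquad|e|<0.01 .
\end{equation}
Since $|\beta|=7.4\times10^{85}/(mR)^2$, tabulated Bessel functions \cite{AS} yield the following values.
\begin{center}
\begin{tabular}{c|ccccc}
$mR$&0.5&1&3&5&10\\ \hline
$|\beta|$&$3\times10^{86}$&$7\times10^{85}$&$8\times10^{84}$&$3\times10^{84}$&$7\times10^{83}$\\
$H$&0.046&0.143&0.343&0.201&0.011
\end{tabular}
\end{center}
The maximum of $H$ lies where $(10-\xi^2)K_1=\xi K_0$. This is at $\xi\approx2.8$, where $H\approx0.35$. The widest rainbow thus measures about $10^{-32}$ arcsec and occurs at $|\beta|\approx10^{85}$, with violet bent more than red.

For an extended Sun take $a=R$ and $d=0.01$. For every $b\ge1.02R$, Eqs.~(\ref{main}) and (\ref{quad}) give
\begin{equation}
|\Delta\phi|<10^{-25}\ \mbox{arcsec},
\end{equation}
whatever the value of $\beta$ and whatever the density profile.

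These figures refer to the linearized background, since we have not solved the nonlinear field equations. The smallness of the effect does not depend on that approximation. For any metric obeying (i) and (ii), the same Cauchy estimates give $|\Phi|<1/(4d^3)$. With $d=0.01$ and $b\ge R$, this still implies $|\Delta\phi|<10^{-21}$ arcsec.

Quadratic gravity therefore has a rainbow at first order in $G$, but no value of $\beta$ makes it observable at the Sun. The limits $|\beta|\le10^{60}$ \cite{AB} and $|\beta|<10^{61}$ \cite{AHGH} do not follow from the bending of light, and solar dispersion supplies no limit in their place. Bounds of that order must rest on other evidence, such as laboratory tests of the inverse-square law \cite{Gia}.

\end{document}
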